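\documentclass[10pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrD}{\mathscr D}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}

\title[The Fermi--Dirac BGK model with large data]{Global mild solutions, exponential relaxation, and the semiclassical limit for the Fermi--Dirac BGK model}
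\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global mild solutions of the Fermi--Dirac BGK equation, in the whole space and on the torus, for all Pauli-admissible data of finite mass and energy. Every mild solution satisfies the entropy balance as an identity, with the full logarithmic dissipation. On the torus, every mild solution converges exponentially fast to the global equilibrium, at a rate determined by the quantum parameter and the conserved quantities alone. No smallness, regularity, or a priori bound is assumed, and the data may contain vacuum and saturated states. We also justify the semiclassical limit without entropy or spatial moment bounds. For a class of large data we prove uniqueness among all mild solutions and the optimal semiclassical rate $O(\hbar)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

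\subsection{The Fermi--Dirac BGK equation}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:BGK}
 \pa_tf+p\cdot\nabla_xf=\calF^\hbar(f)-f,\quad f|_{t=0}=f_0,\quad (t,x,p)\in(0,\infty)\times\Omega\times\R^3,
\end{equation}
where $\Omega=\R^3$ or $\Omega=\T^3=\R^3/\Z^3$, and $\calF^\hbar(f)$ is the local Fermi--Dirac equilibrium with quantum parameter $\hbar\ge0$. The value $\hbar=0$ gives the classical BGK equation.

Write $\jp p=(1+|p|^2)^{1/2}$, and let $L^1_2$ and $L^1_2(\R^3_p)$ be the $L^1$ spaces with weight $\jp p^2$ over $\Omega\times\R^3$ and over $\R^3$. An element $g$ of either space is \emph{admissible}, or $\hbar$-admissible, if $g\ge0$ and $\hbar g\le1$. Its moments are
\[
 m_g=(N_g,P_g,E_g):=\int_{\R^3}\phi(p)g\dd p,\quad \phi(p):=(1,p,|p|^2).
\]
Note that $|\phi|\le\jp p^2$. For $m=(N,P,E)$ put $W:=N+E$ and, when $N>0$,
\[
 u:=\frac PN,\quad \sigma^2:=\frac EN-|u|^2,\quad \Delta_\hbar(m):=N\sigma^2-\kappa_\hbar N^{\frac53},\quad \kappa_\hbar:=\frac{3^{5/3}}{5(4\pi)^{2/3}}\hbar^{\frac23}.
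\]
Thus $W=N(\jp u^2+\sigma^2)$. We set $\Delta_\hbar(0):=0$. The following two facts are elementary for $\hbar=0$. For $\hbar>0$ they are proved in \cite[Lemmas 2.1, 2.2 and Proposition 2.1]{CHS26}, building on \cite{BY20}.
\begin{enumerate}[label=(E\arabic*)]
\item If $g(p)$ is admissible and $N_g>0$, then $\Delta_\hbar(m_g)\ge0$. Equality holds exactly when $\hbar>0$ and $g$ is the \emph{saturated state} $\hbar^{-1}\one_{\{|p-u|\le(3\hbar N/4\pi)^{1/3}\}}$.
\item If $N>0$ and $\Delta_\hbar(m)>0$, exactly one function $(e^{a|p-u|^2+c}+\hbar)^{-1}$ with $a>0$, $c\in\R$ has moments $m$.
\end{enumerate}
We let $\calF^\hbar[m]$ be the function in (E2) if $\Delta_\hbar(m)>0$, the saturated state if $N>0=\Delta_\hbar(m)$, and zero if $m=0$. Then $\calF^\hbar(g):=\calF^\hbar[m_g]$ is admissible and has the same moments as $g$. The superscript is dropped when $\hbar$ is fixed.

Free transport, $S_tg(x,p):=g(x-tp,p)$, is a strongly continuous group of isometries of $L^1$ and of $L^1_2$. A \emph{mild solution} is an admissible $f\in C([0,\infty);L^1_2)$ such that
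\begin{equation}\label{eq:mild}
 f(t)=e^{-t}S_tf_0+\int_0^te^{-(t-s)}S_{t-s}\calF(f(s))\dd s\quad\text{for all }t\ge0.
\end{equation}
Continuity in $L^1_2$ is no restriction: it follows from \eqref{eq:mild} once $\|f(t)\|_{L^1_2}$ is locally integrable in time.

For $\hbar>0$ the entropy density is $\eta(z):=z\log z+\hbar^{-1}(1-\hbar z)\log(1-\hbar z)$, so that
\[
 \eta'(z)=\log\frac z{1-\hbar z},\quad \eta''(z)=\frac1{z(1-\hbar z)}.
\]
For $y,z\in[0,1/\hbar]$ we define, with values in $[0,\infty]$,
\[
 b(z|y):=\int_y^z(z-r)\eta''(r)\dd r,\quad \mathfrak d(z,y):=b(z|y)+b(y|z)=(z-y)(\eta'(z)-\eta'(y)),
\]
where the last expression is read as zero if $z=y$. The entropy, the relative entropy, and the logarithmic dissipation are
\[
 \scrH(g):=\iint\eta(g)\dd x\dd p,\quad \scrH(g|G):=\iint b(g|G)\dd x\dd p,\quad \scrD(g):=\iint\mathfrak d(g,\calF(g))\dd x\dd p.
\]

We turn to earlier work. For the classical equation, Perthame \cite{Per89} constructed global solutions in the whole space for data with finite second moments and entropy. Uniqueness under weighted $L^\infty$ bounds is due to Perthame and Pulvirenti \cite{PP93} on the torus and to Mischler \cite{Mis96} in the whole space; see \cite{JP26} for the ellipsoidal model. Choi and Song \cite{CS26} recently treated a density-dependent collision frequency in a slab, for data of finite mass, energy, and entropy.

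For $\hbar>0$, Bae and Yun \cite{BY20} proved existence, uniqueness, and exponential decay near a global equilibrium. The work closest to ours is that of Choi, Hwang, and Song \cite{CHS26}. They construct a conservative mild solution in $\R^3$ for every admissible datum. If $|x|^2f_0\in L^1$, they prove an entropy inequality in which $\scrD(f)$ is replaced by the smaller gap $\scrH(f)-\scrH(\calF(f))$; the identity with $\scrD$ is derived there only formally \cite[Remark 1.1]{CHS26}. They also obtain the semiclassical limit along subsequences, under uniform bounds on the entropy and on the second moments in $x$ and $p$. Their compactness argument uses a gain of velocity moments that fails on the torus \cite[Remark 3.1]{CHS26}.

Far from equilibrium, rates of convergence for inhomogeneous nonlinear models with five conservation laws are usually conditional on uniform-in-time bounds, as in the theorem of Desvillettes and Villani \cite{DV05}. For the classical BGK equation, exponential decay is known for large-amplitude data with small relative entropy \cite{BKLY26}. Lee \cite{Lee26} has removed the smallness for solutions that obey a Gaussian lower bound and a weighted $L^\infty$ bound for all large times. In the class of \cite{PP93}, he reduces these hypotheses to a uniform-in-time upper bound on the density. For fermions, exponential decay has been studied for semiconductor and Fokker--Planck models \cite{APT26,PT24,Tos26}, in which a background fixes the temperature and only mass is conserved. We know of no earlier result on the large-time behavior of \eqref{eq:BGK} with $\hbar>0$ and large data.

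\subsection{Main results}

The first theorem contains \cite[Theorem 1.1]{CHS26}. It adds the torus and the case $\hbar=0$, turns the entropy inequality into an identity under a weaker hypothesis, and shows that vacuum and saturation normally disappear at once.

\begin{theorem}\label{thm:main}
Let $\Omega=\R^3$ or $\T^3$, let $\hbar\ge0$, and let $f_0$ be admissible. Then \eqref{eq:BGK} has a mild solution, and every mild solution conserves total mass, momentum, and energy. If $\hbar>0$, every mild solution also has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0\le\varphi\in C^1_c(\Omega)$ and $t\ge0$, with all integrals absolutely convergent,
\[
 \iint\varphi\,\eta(f(t))+\int_0^t\!\!\iint\varphi\,\mathfrak d(f,\calF(f))=\iint\varphi\,\eta(f_0)+\int_0^t\!\!\iint(p\cdot\nabla\varphi)\,\eta(f).
\]
\item If $\Omega=\T^3$, or if $\Omega=\R^3$ and $f_0\log\jp x\in L^1$, then $\eta(f(t))\in L^1$ and
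\begin{equation}\label{eq:H}
 \scrH(f(t))+\int_0^t\scrD(f(s))\dd s=\scrH(f_0)\quad\text{for all }t\ge0.
\end{equation}
\item If $\Delta_\hbar(m_{f_0})>0$ on a subset of $\Omega$ of positive measure, then $0<f(t)<1/\hbar$ almost everywhere in $\Omega\times\R^3$, for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in \textup{(iii)} cannot be dropped. On $\R^3$, the function $\hbar^{-1}\one_{\{|x-tp|^2+|p|^2\le1\}}$ solves the free transport equation and is saturated or zero at each $(t,x)$. It is therefore a mild solution.
\end{remark}

Our principal result is an exponential H-theorem that holds for all of these solutions on the torus.

\begin{theorem}\label{thm:decay}
Let $\Omega=\T^3$, $\hbar>0$, and let $f_0$ be admissible. Set $\bar m:=\int_{\T^3}m_{f_0}\dd x$ and $F_\infty:=\calF[\bar m]$. There are $\lambda,C>0$, depending only on $\hbar$ and $\bar m$, such that $\scrH(f_0|F_\infty)\le C$ and every mild solution satisfies, for all $t\ge0$,
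\begin{equation}\label{eq:decay}
 \scrH(f(t)|F_\infty)\le2e^{-\lambda t}\scrH(f_0|F_\infty),\qquad \|f(t)-F_\infty\|_{L^1_2}^2\le Ce^{-\lambda t}\scrH(f_0|F_\infty).
\end{equation}
\end{theorem}

The mechanism is the Pauli inequality $\sigma^2\ge\kappa_\hbar N^{2/3}$. Wherever there is mass, the local equilibrium is spread out in momentum, so transport distributes it over the torus. This gives a lower bound on $N$, hence on $\sigma$, and then dispersion and mixing estimates for the moments. Lower bounds drawn from the Duhamel formula, and mixing over a fixed time lag, are also used in \cite{Lee26}. There the mixing is applied to $\log f$ in $L^2$, under pointwise bounds on $f$. Here $N_f$ and $E_f$ may be unbounded at every time. We work with the moments in $L^1$ and show that the region where they are large contributes a term that can be absorbed. The exclusion principle is essential: for a suitable fixed $\bar m$, any rate in \eqref{eq:decay} is $O(1/|\log\hbar|)$ as $\hbar\to0$; see Remark \ref{rem:rate}.

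The next theorem removes both the entropy bound and the spatial moment bound from \cite[Theorem 1.2]{CHS26}.

\begin{theorem}\label{thm:semi}
Let $\hbar_n\to0$, and let $f_n$ be mild solutions with parameters $\hbar_n$ and data $f_{0,n}$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Omega=\R^3$ or $\T^3$, and $f_{0,n}\to f_0$ in $X:=L^1_2$;
\item $\Omega=\R^3$, $\sup_n\|f_{0,n}\|_{L^1_2}<\infty$, and $f_{0,n}\to f_0$ in $X:=L^1$.
\end{enumerate}
Then a subsequence converges in $C([0,T];X)$, for every $T$, to a mild solution of the classical BGK equation with datum $f_0$.
\end{theorem}

Entropy is replaced by Lemma \ref{lem:comp}, which says that $\calF^\hbar(g)$ is never much more concentrated than $g$, uniformly in $\hbar$. For existence we use Tonelli's method of time delay, so the equilibrium need not be regularized.

We do not prove uniqueness for all admissible data. We do so for a class of large data modeled on \cite{Mis96,PP93}. Fix $q>5$. On $\R^3$ fix $k>3$; on $\T^3$ put $k=0$ and $\jp x:=1$. Let $w(x,p):=(\jp x+\jp p)^k\jp p^q$.

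\begin{theorem}\label{thm:uniq}
Let $\hbar\ge0$ and $T,\delta>0$. Let $f_0$ be $\hbar$-admissible, with $wf_0\in L^\infty$ and
\begin{equation}\label{eq:nondeg}
 \Delta_\hbar(m_{S_tf_0}(x))\ge\delta\jp x^{-k}\quad\text{for all }t\in[0,T]\text{ and a.e. }x.
\end{equation}
Then the mild solution $f$ is unique on $[0,T]$. There is a constant $C$ such that every mild solution $g$, with any parameter $\hbar'\ge0$ and any $\hbar'$-admissible datum $g_0$, satisfies
\[
 \sup_{0\le t\le T}\|f(t)-g(t)\|_{L^1_2}\le C\big(\|f_0-g_0\|_{L^1_2}+|\hbar-\hbar'|\big).
\]
\end{theorem}

\begin{corollary}\label{cor:rate}
Let $f_0\ge0$, $wf_0\in L^\infty$, and $N_{S_tf_0}\ge\delta\jp x^{-k}$ for $0\le t\le T$. For $0\le\hbar<\|f_0\|_{L^\infty}^{-1}$, the mild solution $f^\hbar$ with datum $f_0$ is unique on $[0,T]$, and
\[
 \sup_{0\le t\le T}\|f^\hbar(t)-f^0(t)\|_{L^1_2}\le C\hbar
\]
with $C$ independent of $\hbar$. In general the order $\hbar$ cannot be improved.
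\end{corollary}

Section \ref{sec:equil} collects estimates on the equilibrium. Section \ref{sec:comp} proves a compactness result and deduces existence. Section \ref{sec:entropy} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:decay} proves Theorem \ref{thm:decay}. The remaining statements are proved in Section \ref{sec:semi}.

\section{Structure of the Fermi--Dirac equilibrium}\label{sec:equil}

\subsection{Bounds uniform in the quantum parameter}

Constants in this subsection do not depend on $\hbar$ or $m$. Maxwellians, Fermi--Dirac distributions, and saturated states are all radial and log-concave. Estimate \eqref{eq:shape} below is the radial case of a familiar property of log-concave densities; compare \cite{LV07}.

\begin{lemma}\label{lem:shape}
There are absolute constants $0<c_0<1<C_0$ such that $F=\calF^\hbar[m]$ satisfies, whenever $N>0$,
\begin{equation}\label{eq:shape}
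 c_0N\sigma^{-3}\one_{\{|p-u|\le c_0\sigma\}}\le F(p)\le C_0N\sigma^{-3}e^{-c_0|p-u|/\sigma}.
\end{equation}
Moreover, for $\gamma\ge0$ and $v\in\R^3$,
\begin{gather}
 \jp p^\gamma F(p)\le C_\gamma N\sigma^{-3}(W/N)^{\gamma/2}e^{-c_0|p-u|/(2\sigma)},\qquad \int\jp p^4F\dd p\le C\frac{W^2}N,\label{eq:weight}\\
 \|(\phi F)(\cdot+v)-\phi F\|_{L^1(\R^3)}\le C|v|\,W/\sigma.\label{eq:BV}
\end{gather}
\end{lemma}

\begin{proof}
Write $F(p)=F(u)G(|p-u|)$. The function $G$ is nonincreasing with $G(0)=1$. It is log-concave, because either it is the indicator of an interval or $-\log G(r)$ equals $\log(e^{ar^2+c}+\hbar)$ up to a constant. Let $r_0:=\sup\{r:G(r)\ge\frac12\}\in(0,\infty)$. For $r_0<r'<r$, log-concavity gives $G(r)^{r'/r}\le G(r')<\frac12$. Letting $r'\downarrow r_0$, we find
\[
 \tfrac12\one_{\{r<r_0\}}\le G(r)\le2^{1-r/r_0}\quad(r\ge0).
\]
Hence $N$ is comparable to $F(u)r_0^3$, and $N\sigma^2=\int|p-u|^2F\dd p$ is comparable to $F(u)r_0^5$, with absolute constants. So $r_0$ is comparable to $\sigma$ and $F(u)$ to $N\sigma^{-3}$, which proves \eqref{eq:shape}. Since $\jp p\le(W/N)^{1/2}(1+|p-u|/\sigma)$, we also get \eqref{eq:weight}.

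For \eqref{eq:BV} we bound the total variation of $\phi F$. First, $\int|\nabla\phi|F\dd p\le C\sqrt{NW}\le CW/\sigma$. Second, regarding $\nabla F$ as a measure and integrating by parts in $r=|p-u|$,
\[
 \int|\phi|\,|\nabla F|\le CF(u)\int_0^\infty(\jp u^2+r^2)r^2\,(-\mathrm dG(r))\le CF(u)\int_0^\infty(\jp u^2r+r^3)G(r)\dd r\le\frac{CW}\sigma.\qedhere
\]
\end{proof}

For $L>0$ let $\Phi_L(z):=z^2/(L+z)$, $z\ge0$. This function is increasing, convex, and $1$-Lipschitz. It tends to zero pointwise as $L\to\infty$, and
\begin{equation}\label{eq:Phi}
 \tfrac12z\one_{\{z\ge L\}}\le\Phi_L(z)\le z,\qquad \Phi_L(\theta z)\le\max\{\theta,\theta^2\}\Phi_L(z)\quad(\theta\ge0).
\end{equation}
The first estimate of the next lemma is our substitute for an entropy bound. The second follows the use of convex energy weights and Jensen's inequality for Maxwellians in \cite{CS26}. The third extends an inequality of \cite{PP93}.

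\begin{lemma}\label{lem:comp}
Let $g(p)$ be $\hbar$-admissible and $F=\calF^\hbar(g)$. With an absolute constant $C_1$, for all $L>0$,
\begin{equation}\label{eq:comp}
 \int\Phi_L(F)\dd p\le C_1\int\Phi_L(g)\dd p,\qquad \int\Phi_L(\jp p^2)F\dd p\le C_1\int\Phi_L(\jp p^2)g\dd p.
\end{equation}
For $q>5$,
\begin{equation}\label{eq:PP}
 \|\jp p^qF\|_{L^\infty}\le C_q\|\jp p^qg\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $N>0$ and let $B:=\{|p-u|\le2\sigma\}$. Chebyshev's inequality gives $\int_Bg\ge\frac34N$. Put $A:=N\sigma^{-3}$. Since $F\le C_0A$, \eqref{eq:Phi} yields $\Phi_L(F)\le C_0(F/A)\Phi_L(A)$. By \eqref{eq:Phi} again and Jensen's inequality on $B$,
\[
 \int\Phi_L(F)\dd p\le C_0\sigma^3\Phi_L(A)\le C|B|\,\Phi_L\Big(\frac{3N}{4|B|}\Big)\le C\int_B\Phi_L(g)\dd p.
\]
Next put $z:=W/N$. By \eqref{eq:Phi}, \eqref{eq:weight}, and Jensen's inequality for the measure $g\dd p/N$,
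\[
 \int\Phi_L(\jp p^2)F\dd p\le\Phi_L(z)\int\Big(\frac{\jp p^2}z+\frac{\jp p^4}{z^2}\Big)F\dd p\le CN\Phi_L(z)\le C\int\Phi_L(\jp p^2)g\dd p.
\]
Finally let $K:=\|\jp p^qg\|_{L^\infty}$. By \eqref{eq:weight} it suffices to show $N\sigma^{-3}(\jp u+\sigma)^q\le C_qK$. If $\sigma\le\jp u/4$, then $\jp p\ge\jp u/2$ on $B$, so $N\le C_qK\sigma^3\jp u^{-q}$. If $\sigma>\jp u/4$, splitting the energy at $|p|=\sigma/2$ gives $N\sigma^2\le E\le\frac14N\sigma^2+C_qK\sigma^{5-q}$. The claim follows in both cases.
\end{proof}

\subsection{The equilibrium map on the admissible moment set}

Let $\mathfrak M$ be the set of pairs $(\hbar,m_g)$ with $\hbar\ge0$ and $g(p)$ $\hbar$-admissible. Its subset
\[
 \calO:=\{(\hbar,m):\hbar\ge0,\ N>0,\ \Delta_\hbar(m)>0\}
\]
is open in $[0,\infty)\times\R^5$. On $\calO$ we write $\calF^\hbar[m]=(e^{-\alpha\cdot\phi}+\hbar)^{-1}$, where $\alpha=\alpha(\hbar,m)\in\R^5$ and $\alpha_5<0$. For $\hbar>0$ this says that $\eta'(\calF^\hbar[m])=\alpha\cdot\phi$.

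\begin{lemma}\label{lem:map}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\alpha$ is smooth on $\calO$. Locally on $\calO$, the first and second derivatives of $\calF^\hbar[m](p)$ in $(\hbar,m,p)$ are bounded by $Ce^{-c|p|^2}$ for some $C,c>0$.
\item If $K\subset\calO$ is compact, then for all $(\hbar,m)\in K$ and all $(\hbar',m')\in\mathfrak M$,
\[
 \|\calF^\hbar[m]-\calF^{\hbar'}[m']\|_{L^1_2(\R^3_p)}\le C_K\big(|m-m'|+|\hbar-\hbar'|\big).
\]
\item The map $(\hbar,m)\mapsto\calF^\hbar[m]$ is continuous from $\mathfrak M$ to $L^1_2(\R^3_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $(\hbar,\alpha)\mapsto\int\phi\,(e^{-\alpha\cdot\phi}+\hbar)^{-1}\dd p$ is smooth on the open set where $\alpha_5<0$ and $\hbar>-\min_pe^{-\alpha\cdot\phi}$. Its derivative in $\alpha$ is the positive definite matrix $\int\phi\otimes\phi\,e^{-\alpha\cdot\phi}(e^{-\alpha\cdot\phi}+\hbar)^{-2}\dd p$. The implicit function theorem and the uniqueness in (E2) show that $\alpha$ is smooth. The bounds follow by differentiation.

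(ii) Let $d:=|m-m'|+|\hbar-\hbar'|$. By (i) and compactness, the estimate holds when $d\le r$, for some $r=r(K)>0$. When $d>r$, the left side is at most $W+W'\le2W+2d\le C_Kd$.

(iii) Continuity holds on $\calO$ by (ii), and at $m=0$ because the norm of $\calF^\hbar[m]$ is $W$. Let $(\hbar_n,m_n)$ tend to a saturated pair $(\hbar,m)$. Then $\sigma_n\to\sigma>0$. By \eqref{eq:weight}, \eqref{eq:BV}, and the Riesz--Kolmogorov theorem, the sequence $\calF^{\hbar_n}[m_n]$ is relatively compact in $L^1_2(\R^3_p)$. Every limit point is $\hbar$-admissible with moments $m$, so it equals $\calF^\hbar[m]$ by (E1).
\end{proof}

For admissible $g,g'$ we have, at each point $x$,
\begin{equation}\label{eq:dom}
 \|\calF^\hbar(g)-\calF^{\hbar'}(g')\|_{L^1(\R^3_p)}\le N_g+N_{g'},\qquad \|\calF^\hbar(g)-\calF^{\hbar'}(g')\|_{L^1_2(\R^3_p)}\le W_g+W_{g'}.
\end{equation}
Lemma \ref{lem:map}(iii) and dominated convergence with $L^1$-convergent majorants therefore show that $\calF^\hbar$ is continuous on the admissible subset of $L^1_2$.

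\section{Compactness and passage to the limit}\label{sec:comp}

\subsection{The delayed equation}

For $\e\ge0$, an \emph{$\e$-solution} is an admissible $f\in C([0,\infty);L^1_2)$ with
\begin{equation}\label{eq:delay}
 f(t)=e^{-t}S_tf_0+\int_0^te^{-(t-s)}S_{t-s}\calF^\hbar\big(f((s-\e)_+)\big)\dd s.
\end{equation}
Mild solutions are the case $\e=0$. We measure concentration and energy tails by
\[
 U_L(g):=\iint\Phi_L(g)\dd x\dd p,\qquad V_L(g):=\iint\Phi_L(\jp p^2)g\dd x\dd p.
\]

\begin{lemma}\label{lem:delay}
If $\e>0$, every admissible $f_0$ has an $\e$-solution. For $\e\ge0$, every $\e$-solution conserves $\int_\Omega m_f\dd x$ and satisfies
\begin{gather}
 U_L(f(t))\le e^{C_1t}U_L(f_0),\qquad V_L(f(t))\le e^{C_1t}V_L(f_0),\label{eq:UV}\\
 \iint\chi f(t)\le e^t\Big(\iint\chi f_0+\operatorname{Lip}(\chi)\|f_0\|_{L^1_2}\Big)\quad\text{for Lipschitz }\chi=\chi(x)\ge0.\label{eq:tight}
\end{gather}
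\end{lemma}

\begin{proof}
If $\e>0$, formula \eqref{eq:delay} defines $f$ on $[0,(j+1)\e]$ from its values on $[0,j\e]$. The weights $e^{-t}$ and $e^{-(t-s)}\dd s$ have total mass one, so $f(t)$ is admissible.

For $\e\ge0$, the vector $M(t):=\int(m_{f(t)}-m_{f_0})\dd x$ solves $M(t)=\int_0^te^{-(t-s)}M((s-\e)_+)\dd s$. Gr\"onwall's lemma, applied to $\sup_{s\le t}|M(s)|$, gives $M=0$. The functionals $U_L$ and $V_L$ are finite, convex, and invariant under $S_t$. By Jensen's inequality and \eqref{eq:comp}, $Y(t):=\sup_{s\le t}U_L(f(s))$ satisfies $Y(t)\le Y(0)+C_1\int_0^tY$. The same holds for $V_L$, and \eqref{eq:UV} follows.

For bounded $\chi$ and $g\ge0$ we have $\iint\chi S_\tau g\le\iint\chi g+\tau\operatorname{Lip}(\chi)\|g\|_{L^1_2}$. Since $\calF$ preserves the density and $te^{-t}+\int_0^t\tau e^{-\tau}\dd\tau\le1$, the same Gr\"onwall argument gives \eqref{eq:tight}. Monotone convergence extends it to unbounded $\chi$.
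\end{proof}

\subsection{Identification of the limit}

We use the $L^1$ averaging lemma of \cite{GLPS88} in the form given in \cite{DL89}; its periodic version follows by localization. It states that if $g_n\rightharpoonup g$ weakly in $L^1((0,T)\times\Omega\times\R^3)$, and $(\pa_t+p\cdot\nabla_x)g_n$ is weakly relatively compact in that space, then $\int\psi g_n\dd p\to\int\psi g\dd p$ strongly in $L^1((0,T)\times\Omega)$ for each $\psi\in C_c(\R^3_p)$.

\begin{proposition}\label{prop:comp}
Let $\hbar_n\to\hbar\ge0$ and $0\le\e_n\to0$. Let $f_n$ be $\e_n$-solutions with parameters $\hbar_n$, whose data satisfy \textup{(a)} or \textup{(b)} of Theorem \ref{thm:semi}. Then a subsequence converges in $C([0,T];X)$, for every $T$, to a mild solution with parameter $\hbar$ and datum $f_0$.
\end{proposition}

\begin{proof}
By Fatou's lemma, $f_0$ is $\hbar$-admissible. By a diagonal argument we may fix $T$. Put $F_n:=\calF^{\hbar_n}(f_n)$ and $G_n(t):=F_n((t-\e_n)_+)$, so that $(\pa_t+p\cdot\nabla_x)f_n=G_n-f_n$.

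\emph{Step 1: weak compactness.} The functionals $U_L$ are $1$-Lipschitz on the nonnegative functions in $L^1$ and tend to zero pointwise as $L\to\infty$. They therefore tend to zero uniformly on compact sets, so $\sup_nU_L(f_{0,n})\to0$. By \eqref{eq:UV}, \eqref{eq:comp}, and \eqref{eq:Phi}, the functions $f_n(t)$ and $G_n(t)$, $t\le T$, are uniformly integrable. They are tight in $p$ by energy conservation. On $\R^3$ they are tight in $x$ by \eqref{eq:tight} with $\chi=\min\{1,|x|/R\}$. By the Dunford--Pettis theorem, both sequences are weakly relatively compact in $L^1((0,T)\times\Omega\times\R^3)$. Along a subsequence $f_n\rightharpoonup f$, where $f\ge0$, $\hbar f\le1$, and $f\in L^1(0,T;L^1_2)$.

\emph{Step 2: convergence of the moments.} The averaging lemma and the energy bound give $(N_{f_n},P_{f_n})\to(N_f,P_f)$ in $L^1((0,T)\times\Omega)$. In case (a), $\sup_nV_L(f_{0,n})\to0$ as in Step 1, and
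\[
 \iint_{\{\jp p^2\ge L\}}\jp p^2f_n(t)\dd x\dd p\le2e^{C_1T}V_L(f_{0,n}).
\]
Hence $E_{f_n}\to E_f$ in $L^1((0,T)\times\Omega)$. In case (b) we use Perthame's gain of moments \cite{Per89}, in the form of \cite[Lemma 3.1]{CHS26}. A line with velocity $p$ spends time at most $2R/|p|$ in the ball $B_R$, so \eqref{eq:delay} gives
\[
 \int_0^T\!\!\int_{B_R}\!\int|p|^3f_n\dd p\dd x\dd t\le2R(1+T)\|f_{0,n}\|_{L^1_2}.
\]
Hence $E_{f_n}\to E_f$ in $L^1((0,T)\times B_R)$ for all $R$. In both cases we may assume $m_{f_n}\to m_f$ almost everywhere.

\emph{Step 3: passage to the limit.} Lemma \ref{lem:map}(iii) and \eqref{eq:dom} now give $F_n\to F:=\calF^\hbar(f)$ in $L^1(0,T;X)$. Time translations are continuous in this space and $F_n(0)$ is bounded in $X$, so also $G_n\to F$. By \eqref{eq:delay}, $f_n$ converges in $C([0,T];X)$ to the right side of \eqref{eq:mild}, which must then equal $f$. Since $F\in L^1(0,T;L^1_2)$, we have $f\in C([0,T];L^1_2)$.
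\end{proof}

Taking $\hbar_n=\hbar$, $f_{0,n}=f_0$, and $\e_n=1/n$ proves the existence statement of Theorem \ref{thm:main}. The conservation laws are the case $\e=0$ of Lemma \ref{lem:delay}.

\section{Entropy identity and desaturation}\label{sec:entropy}

Let $\hbar>0$, let $f$ be any mild solution, and write $F=\calF(f)$. By \eqref{eq:mild}, for almost every $(y,p)$ the function $t\mapsto f(t,y+tp,p)$ has an absolutely continuous representative, and
\begin{equation}\label{eq:char}
 \frac{\mathrm d}{\mathrm dt}f(t,y+tp,p)=(F-f)(t,y+tp,p).
\end{equation}

We first settle integrability. For $0\le z\le1/\hbar$ and $V\ge1$,
\begin{equation}\label{eq:Lambda}
 \Lambda(z):=\int_0^z|\eta'(r)|\dd r\le C_\hbar z(1+|\log z|)\le C_\hbar\big(Vz+e^{-V/2}\big).
\end{equation}
Indeed, $|\log z|\le V+|\log\hbar|$ if $z\ge e^{-V}$, and $z|\log z|\le\sqrt z$ otherwise. Taking $V=\jp p$ shows that $\int\jp p\Lambda(g)\dd p\le C_\hbar(1+W_g)$ for admissible $g(p)$. For such $g$ we also have
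\begin{equation}\label{eq:pyth}
 \int\big(\eta(g)-\eta(\calF(g))\big)\dd p=\int b(g|\calF(g))\dd p\ge0.
\end{equation}
If $\Delta_\hbar(m_g)>0$, this holds because $\eta'(\calF(g))=\alpha\cdot\phi$ and the moments match. Otherwise $g=\calF(g)$ and both sides vanish.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i), (ii)}]
As in \cite[Section 4]{CHS26}, define $\eta_j$ by $\eta_j(0)=0$ and $\eta_j'=\max\{-j,\min\{\eta',j\}\}$. Then $|\eta_j|\le\Lambda$ and $\eta_j\to\eta$. To obtain an identity we keep the convexity remainder
\[
 b_j(z|y):=\eta_j(z)-\eta_j(y)-\eta_j'(y)(z-y)=\int_y^z(z-r)\eta''(r)\one_{\{|\eta'(r)|<j\}}\dd r.
\]
It is nonnegative and increases to $b(z|y)$ for all $y,z\in[0,1/\hbar]$, endpoints included. Since $\eta_j'$ is bounded and continuous, we may apply the chain rule to $\varphi(y+tp)\eta_j(f(t,y+tp,p))$ and integrate. By \eqref{eq:char},
\begin{align*}
 &\iint\varphi\,\eta_j(f(t))+\int_0^t\!\!\iint\varphi\,\big(\eta_j(f)-\eta_j(F)\big)+\int_0^t\!\!\iint\varphi\,b_j(F|f)\\
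 &\qquad=\iint\varphi\,\eta_j(f_0)+\int_0^t\!\!\iint(p\cdot\nabla\varphi)\,\eta_j(f).
\end{align*}
Let $j\to\infty$. Monotone convergence applies to the term with $b_j$. Dominated convergence applies to all the others, by \eqref{eq:Lambda} and the compact support of $\varphi$. In particular all limits are finite. By \eqref{eq:pyth}, the second and third terms add up in the limit to the integral of $\varphi\,(b(f|F)+b(F|f))=\varphi\,\mathfrak d(f,F)$. This proves (i), and also (ii) on the torus, where $\varphi=1$ is allowed.

On $\R^3$, \eqref{eq:tight} with $\chi=\log\jp x$ bounds $\iint\chi f(t)=\iint\chi F(t)$ on bounded time intervals. Taking $V=\jp p+8\log\jp x$ in \eqref{eq:Lambda}, we see that $\Lambda(f(t))$ and $\Lambda(F(t))$ are bounded in $L^1$ on such intervals. The argument above then applies with $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}]
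Let $Z_s:=\{y:\Delta_\hbar(m_f(s,y))>0\}$. If $y\in Z_s$, then $0<F(s,y,p)<1/\hbar$ for all $p$. Since $|Z_0|>0$, $\calO$ is open, and $m_f(s)\to m_{f_0}$ in $L^1$, we have $|Z_s|>0$ for all small $s$.

Fix $t>0$. For every $x$, the set of $(s,p)\in(0,t)\times\R^3$ with $x-(t-s)p\in Z_s$ has positive measure. Formula \eqref{eq:mild} expresses $f(t,x,p)$ as an average of numbers in $[0,1/\hbar]$. Hence, for almost every $x$, we have $0<f(t,x,p)<1/\hbar$ on a set of $p$ of positive measure. By (E1), $Z_t$ has full measure. As $t>0$ was arbitrary, $0<F<1/\hbar$ almost everywhere, and a second use of \eqref{eq:mild} gives the claim.
\end{proof}

\section{Exponential relaxation on the torus}\label{sec:decay}

Let $\Omega=\T^3$, $\hbar>0$, and let $f$ be a mild solution. The average $\int f(t,x,\cdot)\dd x$ is admissible and has moments $\bar m=(\bar N,\bar P,\bar E)$. If $\Delta_\hbar(\bar m)=0$, this average equals $F_\infty$ and takes only the values $0$ and $1/\hbar$. Then $f(t)=F_\infty$ and there is nothing to prove. So assume $(\hbar,\bar m)\in\calO$. In this section constants depend only on $\hbar$ and $\bar m$, unless indicated. We write $F=\calF(f)$, $m=m_f$, $\bar W=\bar N+\bar E$, and
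\begin{gather*}
 H(t):=\scrH(f(t)|F_\infty),\quad h(t):=\scrH(F(t)|F_\infty),\quad D(t):=\scrD(f(t)),\quad H_0:=H(0),\\
 \mu(t):=\|m(t)-\bar m\|_{L^1(\T^3)},\quad \nu(t):=\|F(t)-f(t)\|_{L^1_2}.
\end{gather*}
Since $\eta'(F_\infty)=\bar\alpha\cdot\phi$ with $\bar\alpha:=\alpha(\hbar,\bar m)$, the conservation laws give $H=\scrH(f)-\scrH(F_\infty)$ and $h=\scrH(F)-\scrH(F_\infty)$. The bound $\eta(z)\le z|\log\hbar|$ shows that $H_0\le C$. By \eqref{eq:H} and \eqref{eq:pyth},
\begin{equation}\label{eq:HhD}
 H(t)+\int_0^tD\dd s=H_0,\qquad 0\le h\le H\le h+D.
\end{equation}

We need a weighted Pinsker inequality, in the spirit of \cite{BV05}. Since $\eta''(r)\ge1/r$, we have $(y-z)_+^2\le2y\,b(z|y)$. If $g,G$ are admissible and $\int\jp p^2g=\int\jp p^2G$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:pinsker}
 \Big(\int\jp p^2|g-G|\Big)^2=4\Big(\int\jp p^2(G-g)_+\Big)^2\le8\int\jp p^4G\int b(g|G).
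\end{equation}
Here the integrals may be taken over $\R^3$ or over $\T^3\times\R^3$. In particular,
\begin{equation}\label{eq:apriori}
 \|f(t)-F_\infty\|_{L^1_2}^2+\|F(t)-F_\infty\|_{L^1_2}^2\le CH(t),\qquad \mu^2+\nu^2+h\le CH_0\le C.
\end{equation}

\subsection{Dispersion and mixing of local equilibria}

For $\tau>0$ and $z\in\R^3$, define the Riemann sum $\Sigma_{\tau,z}G:=\tau^{-3}\sum_{\xi\in\Z^3}G((z+\xi)/\tau)$. For $g\ge0$ on $\T^3\times\R^3$, the substitution $x-\tau p=y-\xi$ gives
\begin{equation}\label{eq:unfold}
 \int_{\R^3}g(x-\tau p,p)\dd p=\int_{[0,1)^3}\Sigma_{\tau,x-y}\,g(y,\cdot)\dd y.
\end{equation}

\begin{lemma}\label{lem:lower}
There are $t_0,N_*>0$ such that $N_f(t,x)\ge N_*$ for all $t\ge t_0$ and almost every $x$.
\end{lemma}

\begin{proof}
A ball of radius $R\ge2$ contains at least $R^3/2$ points of $\Z^3$, because the unit cubes centered at these points cover the concentric ball of radius $R/2$. By \eqref{eq:shape}, an equilibrium with parameters $N,\sigma$ therefore has Riemann sums at least $c_0^4N/2$ whenever $c_0\sigma\tau\ge2$.

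For each $s$, the set $\{y:N_f(s,y)\ge\bar N/2\}$ carries mass at least $\bar N/2$. On this set, (E1) gives $\sigma\ge\sigma_1:=\kappa_\hbar^{1/2}(\bar N/2)^{1/3}$. By \eqref{eq:unfold}, $\int S_\tau F(s)\dd p\ge c_0^4\bar N/4$ for $\tau\ge\tau_0:=2/(c_0\sigma_1)$. Keeping only $t-s\in[\tau_0,\tau_0+1]$ in \eqref{eq:mild} proves the lemma with $t_0=\tau_0+1$ and $N_*=e^{-t_0}c_0^4\bar N/4$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $A_{s,\tau}:=m_{S_\tau F(s)}-\bar m$. There is $C_2\ge1$ such that, for $s\ge t_0$ and $\tau>0$,
\[
 \|A_{s,\tau}\|_{L^1(\T^3)}\le\frac{C_2}{1+\tau}\,\mu(s),\qquad \|A_{s,\tau}\|_{L^\infty(\T^3)}\le C_2(1+\tau^{-3})\,\mu(s).
\]
\end{lemma}

\begin{proof}
Let $(\hbar,m')\in\mathfrak M$ with $N'\ge N_*$. Put $G:=\phi\,(\calF[m']-F_\infty)$ and $d:=|m'-\bar m|$. We claim that
\begin{equation}\label{eq:G}
 \|G\|_{L^1}\le Cd,\qquad \|G(\cdot+v)-G\|_{L^1}\le C|v|d,\qquad \Sigma_{\tau,z}|G|\le C(1+\tau^{-3})d.
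\end{equation}
We use that $\sum_\xi e^{-|\xi+z|/R}\le C(1+R^3)$ uniformly in $z$. Thus the Riemann sums of $r^{-3}e^{-|p-u|/r}$ are at most $C(1+(\tau r)^{-3})$.

By Lemma \ref{lem:map}(i), there is $d_0>0$ such that $|G|+|\nabla G|\le Cde^{-|p|}$ when $d\le d_0$. This gives \eqref{eq:G} in that case. When $d>d_0$, we have $W'+\bar W\le Cd$, and we estimate $\phi\calF[m']$ and $\phi F_\infty$ separately. By (E1), both equilibria have $\sigma\ge\kappa_\hbar^{1/2}N_*^{1/3}$. So \eqref{eq:G} follows from \eqref{eq:BV} and from \eqref{eq:weight} with $\gamma=2$.

By Lemma \ref{lem:lower}, we may take $m'=m(s,y)$ for almost every $y$. Call the resulting function $G(y,p)$, so that $A_{s,\tau}(x)=\int G(x-\tau p,p)\dd p$. The $L^\infty$ bound follows from \eqref{eq:unfold} and \eqref{eq:G}. The first part of \eqref{eq:G} gives $\|A_{s,\tau}\|_{L^1}\le C\mu(s)$. Moreover,
\[
 A_{s,\tau}(x+z)=\int G(x-\tau p,\,p+z/\tau)\dd p,
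\]
so $\|A_{s,\tau}(\cdot+z)-A_{s,\tau}\|_{L^1}\le C|z|\mu(s)/\tau$. By the conservation laws, $A_{s,\tau}$ has mean zero. Averaging over $z\in[0,1)^3$ gives $\|A_{s,\tau}\|_{L^1}\le C\mu(s)/\tau$.
\end{proof}

\subsection{Control of the entropy by its dissipation}

Set $\ell:=4C_2$ and $t_1:=t_0+\ell$. The next lemma bounds $\mu$ by $\nu$, $\nu$ by $\sqrt D$, and $h$ by $\mu^2$, up to terms that can be absorbed after integration in time.

\begin{lemma}\label{lem:three}
For $t\ge t_1$ and $0<\delta<1$,
\begin{align}
 \mu(t)&\le\frac14\mu(t-\ell)+\nu(t-\ell)+\int_0^\ell\nu(t-\tau)\dd\tau,\label{eq:mu}\\
 \nu(t)&\le C_\delta\sqrt{D(t)}+8C_2\int_0^\delta\mu(t-\tau)\dd\tau+Ce^{-t}\sqrt{H_0},\label{eq:nu}\\
 h(t)&\le\int_0^{1/4}h(t-\tau)\dd\tau+C\int_0^te^{-\tau}\mu(t-\tau)^2\dd\tau+Ce^{-t}H_0.\label{eq:h}
\end{align}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{eq:mu}.} By \eqref{eq:char},
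\[
 f(t)=S_\ell F(t-\ell)-S_\ell(F-f)(t-\ell)+\int_0^\ell S_\tau(F-f)(t-\tau)\dd\tau.
\]
Take moments, subtract $\bar m$, and apply Lemma \ref{lem:mix} to the first term.

\emph{Proof of \eqref{eq:nu}.} Restarting \eqref{eq:mild} at time $t_0$ gives
\begin{equation}\label{eq:restart}
 f(t)=e^{-(t-t_0)}S_{t-t_0}f(t_0)+\int_0^{t-t_0}e^{-\tau}S_\tau F(t-\tau)\dd\tau.
\end{equation}
Accordingly, write $m(t)-\bar m=B_1+B_2$ with $B_2:=\int_\delta^{t-t_0}e^{-\tau}A_{t-\tau,\tau}\dd\tau$. By Lemma \ref{lem:mix} and \eqref{eq:apriori}, there is a constant $K_\delta$ such that
\[
 \bar W+\|B_2\|_{L^\infty}\le K_\delta,\qquad \|B_1\|_{L^1}\le Ce^{-t}\sqrt{H_0}+C_2\int_0^\delta\mu(t-\tau)\dd\tau.
\]
In particular $W_f(t,x)\le2K_\delta+2|B_1(x)|$. Where $|B_1|\ge K_\delta$, we use
\[
 \int\jp p^2|F-f|\dd p\le2W_f\le8|B_1|.
\]
Where $|B_1|<K_\delta$, we have $W_f\le4K_\delta$ and $N_f\ge N_*$. There \eqref{eq:weight} and \eqref{eq:pinsker} give
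\[
 \int\jp p^2|F-f|\dd p\le C_\delta\Big(\int b(f|F)\dd p\Big)^{1/2}.
\]
Integrating in $x$ and using $b\le\mathfrak d$ proves \eqref{eq:nu}.

\emph{Proof of \eqref{eq:h}.} For $(\hbar,m')\in\mathfrak M$, let
\[
 J(m'):=\int b(\calF[m']|F_\infty)\dd p=\int\big(\eta(\calF[m'])-\eta(F_\infty)\big)\dd p-\bar\alpha\cdot(m'-\bar m).
\]
Since $\eta(z)\le z|\log\hbar|$, we have $J(m')\le C(1+|m'-\bar m|)$. For $m'$ near $\bar m$, the inequality $b\le\mathfrak d$ gives $J(m')\le(\alpha(\hbar,m')-\bar\alpha)\cdot(m'-\bar m)$. As $\alpha$ is smooth, these two bounds yield
\begin{equation}\label{eq:J}
 J(m')\le C|m'-\bar m|^2\quad\text{for all }(\hbar,m')\in\mathfrak M.
\end{equation}

Let $g$ be the right side of \eqref{eq:restart} with $S_\tau F(t-\tau)$ replaced by $\calF(S_\tau F(t-\tau))$ for $\tau>\frac14$. Then $g$ is admissible and has the same local moments as $f(t)$. By \eqref{eq:pyth}, $h(t)\le\scrH(g|F_\infty)$. The functional $\scrH(\cdot|F_\infty)$ is convex and invariant under $S_\tau$, so
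\[
 h(t)\le e^{-(t-t_0)}H(t_0)+\int_0^{1/4}h(t-\tau)\dd\tau+\int_{1/4}^{t-t_0}e^{-\tau}\int_{\T^3}J(\bar m+A_{t-\tau,\tau})\dd x\dd\tau.
\]
By \eqref{eq:J} and Lemma \ref{lem:mix}, the inner integral is at most $C\|A_{t-\tau,\tau}\|_{L^1}\|A_{t-\tau,\tau}\|_{L^\infty}\le C\mu(t-\tau)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $T>0$ and $0<\lambda\le1/\ell$. The constants below depend on neither. For a function $\psi$ on $[0,\infty)$, extended by zero to negative times, put $[\psi]^2:=\int_0^Te^{\lambda t}\psi(t)^2\dd t$. Then $[\psi(\cdot-\tau)]\le e^{\lambda\tau/2}[\psi]$, which is at most $2[\psi]$ for $0\le\tau\le\ell$. All the quantities below are finite by \eqref{eq:HhD} and \eqref{eq:apriori}.

Use \eqref{eq:apriori} for $t\le t_1$ and Lemma \ref{lem:three} for $t\ge t_1$. Minkowski's inequality gives
\[
 [\mu]\le C\sqrt{H_0}+\tfrac12[\mu]+2(1+\ell)[\nu],\qquad [\nu]\le C\sqrt{H_0}+C_\delta[\sqrt D]+16C_2\delta[\mu].
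\]
With $\delta:=(128C_2(1+\ell))^{-1}$ we obtain $[\mu]^2\le C(H_0+[\sqrt D]^2)$. Since $\lambda\le\frac14$, integrating \eqref{eq:h} against $e^{\lambda t}$ gives
\[
 [\sqrt h]^2\le CH_0+\tfrac12[\sqrt h]^2+C[\mu]^2.
\]
Together with $H\le h+D$, these estimates give a constant $C_3$ such that
\[
 \int_0^Te^{\lambda t}H\dd t\le C_3\Big(H_0+\int_0^Te^{\lambda t}D\dd t\Big).
\]
Now fix $\lambda:=\min\{1/\ell,1/C_3\}$. By \eqref{eq:HhD}, $H$ is absolutely continuous with $H'=-D$, so
\[
 e^{\lambda T}H(T)+\int_0^Te^{\lambda t}D\dd t=H_0+\lambda\int_0^Te^{\lambda t}H\dd t\le2H_0+\int_0^Te^{\lambda t}D\dd t.
\]
Thus $H(T)\le2e^{-\lambda T}H_0$. The bound in $L^1_2$ follows from \eqref{eq:apriori}.
\end{proof}

\begin{remark}\label{rem:rate}
The rate cannot be uniform in $\hbar$. For small $\hbar$, let $f_0(x,\cdot)$ be the saturated state with density $1$ and mean velocity $U(x):=(\sqrt{1-2\kappa_\hbar}\,\sin2\pi x_2,0,0)$. Then $\bar m=(1,0,\frac12)$ and $\scrH(f_0)=|\log\hbar|$. In this remark $C$ is absolute. By \eqref{eq:shape}, $\scrH(F_\infty)\le C$, so $H_0\ge|\log\hbar|-C$.

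The function $\psi:=|p-U(x)|^2$ is, for each $x$, a linear combination of the components of $\phi$, and $|p\cdot\nabla_x\psi|\le2\pi\psi$. By \eqref{eq:char}, $Q(t):=\iint\psi f(t)$ satisfies $Q(t)\le e^{2\pi t}\kappa_\hbar$. Use $\eta(z)\ge z\log z-z$ and Gibbs' inequality relative to the probability density $(\pi Q)^{-3/2}e^{-\psi/Q}$. This gives
\[
 \scrH(f(t))\ge-\tfrac32\log Q(t)-C\ge|\log\hbar|-3\pi t-C.
\]
Hence $H_0-H(t)\le3\pi t+C$. Taking $t=\lambda^{-1}\log4$ in \eqref{eq:decay} forces $\lambda\le C/|\log\hbar|$.
\end{remark}

\section{Semiclassical limit and uniqueness}\label{sec:semi}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
This is Proposition \ref{prop:comp} with $\hbar=0$ and $\e_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
\emph{Step 1: a solution with a weighted bound.} For $\tau\ge0$ we have $w(x+\tau p,p)\le(1+\tau)^kw(x,p)$, so $\|wS_\tau g\|_{L^\infty}\le(1+\tau)^k\|wg\|_{L^\infty}$. The weight $w$ is comparable to $\jp x^k\jp p^q+\jp p^{k+q}$. Applying \eqref{eq:PP} with exponents $q$ and $k+q$ gives $\|w\calF(g)\|_{L^\infty}\le C\|wg\|_{L^\infty}$.

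Let $f^\e$, $\e>0$, be the $\e$-solution with datum $f_0$. By its stepwise construction, $Y(t):=\sup_{s\le t}\|wf^\e(s)\|_{L^\infty}$ is finite. It satisfies $Y(t)\le(1+T)^k(Y(0)+C\int_0^tY)$ on $[0,T]$, so it is bounded independently of $\e$. Proposition \ref{prop:comp} yields a mild solution $f$ with
\begin{equation}\label{eq:upper}
 f(t,x,p)\le C\rho(x)\jp p^{-q}\quad\text{for }t\le T,\qquad \rho(x):=\jp x^{-k}.
\end{equation}

\emph{Step 2: the normalized moments stay in a compact subset of $\calO$.} The function $\Delta_\hbar$ is concave and nonnegative on the convex set of admissible moments. By \eqref{eq:mild}, $f(t)$ is $e^{-t}S_tf_0$ plus $1-e^{-t}$ times an admissible function. Hence, by \eqref{eq:nondeg},
\[
 \Delta_{\hbar\rho}(m_f/\rho)=\rho^{-1}\Delta_\hbar(m_f)\ge\delta e^{-T}.
\]
By \eqref{eq:upper}, $|m_f|/\rho\le C$, and $\delta e^{-T}\le E_f/\rho\le R^2N_f/\rho+CR^{5-q}$ for every $R>0$. Choosing $R$ large bounds $N_f/\rho$ below by a positive constant. Thus the pairs $(\hbar\rho,m_f/\rho)$ lie in one compact set $K\subset\calO$, for all $t\le T$ and almost every $x$.

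\emph{Step 3: comparison with an arbitrary mild solution.} The definition of the equilibrium gives $\calF^\hbar[m]=\rho\,\calF^{\hbar\rho}[m/\rho]$. By Lemma \ref{lem:map}(ii),
\[
 \|\calF^\hbar(f)-\calF^{\hbar'}(g)\|_{L^1_2(\R^3_p)}\le C_K\big(|m_f-m_g|+\rho^2|\hbar-\hbar'|\big).
\]
No bound on $g$ is needed here. Since $\rho^2\in L^1(\Omega)$, subtracting the two mild formulas gives
\[
 \|f(t)-g(t)\|_{L^1_2}\le\|f_0-g_0\|_{L^1_2}+C\int_0^t\big(\|f(s)-g(s)\|_{L^1_2}+|\hbar-\hbar'|\big)\dd s.
\]
Gr\"onwall's lemma proves the estimate. The case $\hbar'=\hbar$, $g_0=f_0$ gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Fix $t\le T$ and $x$. Let $g:=S_tf_0(x,\cdot)$ and $A:=\|g\|_{L^\infty}$, so that $A\le\min\{\|f_0\|_{L^\infty},C\jp x^{-k}\}$. Since $g$ is $(1/A)$-admissible, (E1) gives
\[
 \Delta_\hbar(m_g)\ge\kappa_1\big(1-(\hbar A)^{\frac23}\big)A^{-\frac23}N_g^{\frac53}\ge c\big(1-(\hbar\|f_0\|_{L^\infty})^{\frac23}\big)\jp x^{-k}
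\]
with $c>0$. So Theorem \ref{thm:uniq} applies to each $\hbar<\|f_0\|_{L^\infty}^{-1}$ and gives uniqueness. Applying it to $f^0$, with $f^\hbar$ as the second solution, gives the rate.

For optimality, take $\Omega=\T^3$ and $f_0$ independent of $x$, with moments $m$. Then $f^\hbar(t)=e^{-t}f_0+(1-e^{-t})\calF^\hbar[m]$. With $M:=\calF^0[m]$, Lemma \ref{lem:map}(i) gives
\[
 \pa_\hbar\calF^\hbar[m]\big|_{\hbar=0}=M\,\big(\pa_\hbar\alpha(0,m)\cdot\phi-M\big).
\]
This is not identically zero, because a Maxwellian is not a polynomial. Hence $\hbar^{-1}\|f^\hbar(t)-f^0(t)\|_{L^1_2}$ has a positive limit as $\hbar\to0$, for each $t>0$.
\end{proof}

\end{document}
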